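# Propagating terraces for monotone convolution recursions, and limit laws for voting on branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of $u_{n+1}=g(q*u_n)$ for every bounded, compactly supported density $q$ and a class of increasing maps $g$ containing all nontrivial threshold voting rules of Kriechbaum, Ryzhik and Zeitouni. Every step-like solution converges uniformly to one and the same terrace of travelling waves. No log-concavity, KPP condition or nondegeneracy is assumed. For a nondegenerate wave whose speed is not shared by another wave of the terrace, we find its position up to $o(1)$. The logarithmic delay has coefficient $0$, $1/2$ or $3/2$. For voting on a branching random walk, tightness, convergence in law and the existence of a travelling wave from $1$ to $0$ are equivalent.

## 1. Introduction

We study the recursion
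$$u_{n+1}=Qu_n:=g(q*u_n)\tag{1}$$
on $\mathbb R$ under the following assumptions.

* **(Q)** $q$ is a bounded probability density with compact support. After passing to a moving frame and rescaling, $q$ has mean $0$ and support in $[-1,1]$.
* **(G)** $g\in C^2[0,1]$, $g(0)=0$, $g(1)=1$, and $g'>0$ on $(0,1)$. There are finitely many fixed points, and $g(u)-u$ is monotone on small one-sided neighbourhoods of each of them.
* **(I)** $u_0$ is measurable and $\mathbf 1_{x<-A}\le u_0\le \mathbf 1_{x<A}$ for some $A$.

In a *random threshold voting model* [KRZ], each particle of generation $n$ of a branching random walk is labelled by its position. Each earlier particle takes a randomly chosen order statistic of its children's labels. If $M_n$ is the label of the root, then $u_n(x)=\mathbb P(M_n>x)$ solves (1). The maps that arise are exactly the polynomials with $g(0)=0$, $g(1)=1$ and $g'>0$ on $(0,1)$ [KRZ, Proposition 2.4]. All of them except the identity satisfy (G).

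### Previous results

For $u_t=u_{xx}+f(u)$ with very general $f$, step data converge to a *propagating terrace*, a stack of travelling waves ordered by speed [KPP, FM, DGM, P]. The general theorems rest on the fact that the number of intersections of two solutions cannot increase. For monostable $f$, pushed fronts have no logarithmic delay [R], and pulled fronts have a delay with coefficient $3/2$ [Br, Gi]. At the transition the coefficient is $1/2$. Giletti [Gi] proved this with error $o(\log t)$. An, Henderson and Ryzhik [AHR] obtained error $o(1)$ for steep data and nonlinearities satisfying a convexity condition.

For (1), the intersection argument requires a log-concave $q$; see [Ba]. The main known results are these.

* Weinberger [W] obtained spreading speeds and waves in the monostable case. Lui [L] proved convergence theorems for classes of KPP and bistable maps.
* Tightness in monostable cases was proved in [DH, BZ].
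* Aïdékon [A] proved convergence in law, with the $3/2$ correction, for the maximum of a very general branching random walk. There $g$ is concave. See [Gr] for nonlocal KPP equations in continuous time.
* For general threshold models, Kriechbaum, Ryzhik and Zeitouni [KRZ] proved tightness of $M_n$ conditioned to lie between the quantiles given by consecutive fixed points. They proved convergence in the nondegenerate bistable case, and pointed out that their method does not determine the number of terraces.

To our knowledge, convergence for general $q$ was open for general monostable $g$ and for multistable $g$.

### Results

A *wave of speed $c$* is a nonconstant nonincreasing $\phi:\mathbb R\to[0,1]$ with $Q\phi=\phi(\cdot-c)$. Its limits $\phi^\pm=\phi(\pm\infty)$ are fixed points of $g$.

**Theorem 1.** Assume (Q) and (G). There are fixed points $1=\pi_0>\dots>\pi_L=0$ and waves $\phi_1,\dots,\phi_L$, with $\phi_l^-=\pi_{l-1}$, $\phi_l^+=\pi_l$ and speeds $v_1\le\dots\le v_L$, with the following property. For every $u_0$ satisfying (I) there are sequences $z_n^l$ such that
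$$\sup_x\Big|u_n(x)-\sum_{l=1}^L\big(\phi_l(x-z_n^l)-\pi_l\big)\Big|\to0,\qquad z^l_{n+1}-z_n^l\to v_l,\qquad z_n^{l+1}-z_n^l\to\infty .$$
A number in $(0,1)$ is one of the $\pi_l$ if and only if it is not a value of any wave. Moreover, $\phi_l$ has the least absolute speed among all waves with its limits.

Let $S_k$ be the random walk with step density $q$, and let $K(\mu)=\log\mathbb Ee^{\mu S_1}$. If $m:=g'(0)>1$, put
$$\Lambda(\mu)=\log m+K(\mu),\qquad c_*=\min_{\mu>0}\frac{\Lambda(\mu)}\mu=\frac{\Lambda(\lambda)}\lambda=K'(\lambda)\in(0,1).$$
The minimiser $\lambda$ exists and is unique because $q$ has no atoms.

**Theorem 2.** Let $\phi=\phi_l$, $c=v_l$ and $z_n=z_n^l$. Suppose that $c$ differs from the other speeds of the terrace and that $g'(\phi^\pm)\ne1$. Up to the reflection $u(x)\mapsto1-u(-x)$, we have $g'(\phi^-)<1$, and one of the following holds, with $x_\infty\in\mathbb R$ depending on $u_0$.

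1. Either $g'(\phi^+)<1$, or $\phi^+=0$, $m>1$ and $c>c_*$. Then $z_n=cn+x_\infty+o(1)$.
2. $\phi^+=0$, $m>1$ and $c=c_*$. Then $\phi(x)\sim\alpha x^\nu e^{-\lambda x}$ as $x\to\infty$, for some $\alpha>0$ and $\nu\in\{0,1\}$, and
$$z_n=c_*n-\frac{2\nu+1}{2\lambda}\log n+x_\infty+o(1).$$

**Corollary 3.** Consider a random threshold model with $g\neq\mathrm{id}$ and $q$ satisfying (Q). The centred conditional laws shown to be tight in [KRZ, Theorem 3.1] all converge. The following are equivalent:

* (a) $M_n-\operatorname{med}M_n$ is tight;
* (b) $M_n-\operatorname{med}M_n$ converges in law;
* (c) there is a wave with limits $1$ and $0$.

Let $F(a)=\int_0^a(g(u)-u)\,du$. If $q$ is even and $F(1)=0$ (as for every symmetric voting rule), then (a)–(c) hold if and only if $F(p)<0$ at every fixed point $p\in(0,1)$.

Theorem 1 allows degenerate fixed points and equal speeds, although we do not find the positions in those cases. We do not treat non-monotone $g$, or lattice or unbounded steps.

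Two arguments replace the intersection number. First, comparing the solution with its own time shifts, together with an ergodic argument, shows that each level has a speed, uniformly over time windows (Section 4). Second, we apply the sliding method [BN] to all limiting solutions at once. At a pulled edge exponential weights give no contraction, but the geometric mean of the solution and an exponential does (Section 5). For Theorem 2, a change of coordinate turns solutions of the heat equation in dimension $2\nu+1$ into barriers for (1).

## 2. Markers and limits

The operator $Q$ preserves order and commutes with translations. Reflection turns (1) into a recursion of the same type, so every statement below has a mirror image. An *entire solution* is a $[0,1]$-valued solution defined for all $n\in\mathbb Z$. We write $\mathbb P_\mu$ for the law of the walk with step density $e^{\mu y-K(\mu)}q(y)$.

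Let $1=p_0>\dots>p_J=0$ be the fixed points, and call $(p_i,p_{i-1})$ *gap $i$*. We call $p_i$ *stable from above* if $g(u)<u$ on gap $i$, and *unstable from above* otherwise. In the stable case, (G) gives $g'\le1$ on a right neighbourhood of $p_i$. Stability from below is the mirror notion.

Fix a level $a_i$ in each gap. Let $H_n=Q^n\mathbf 1_{x<0}$, and define the *markers*
$$X_n^i=\sup\{x:H_n(x)\ge a_i\},\qquad X_n^1\le\dots\le X_n^J .$$
Put $X^0_n=-\infty$, $X_n^{J+1}=+\infty$ and $D_n^j=X_n^{j+1}-X_n^j$. We call $p_j$ a *platform* if $\sup_nD_n^j=\infty$. In particular, $0$ and $1$ are platforms. By (I),
$$H_n(x+A)\le u_n(x)\le H_n(x-A).\tag{2}$$

The first lemma is a deterministic form of the Dekking–Host argument [DH].

**Lemma 2.1.** We have $|X^i_{n+1}-X_n^i|\le1$. There are numbers $\varepsilon_R\to0$ as $R\to\infty$ such that, for all $n$,
$$u_n\le p_i+\varepsilon_R\ \text{ on }[X_n^i+R,\infty),\qquad u_n\ge p_{i-1}-\varepsilon_R\ \text{ on }(-\infty,X_n^i-R].\tag{3}$$
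In either inequality, $\varepsilon_R$ can be taken exponentially small if $g'\ne1$ at the fixed point concerned.

*Proof.* The inequalities
$$H_n(x+1)\le H_{n+1}(x)\le H_n(x-1)\tag{4}$$
hold for $n=0$, hence for all $n$. Since $H_n$ is nonincreasing, also $g(H_n(x+1))\le H_{n+1}(x)\le g(H_n(x-1))$. Together these give
$$H_n(x+2)\le\gamma(H_n(x)),\qquad \gamma=\min(g,g^{-1}).$$
The iterates of $a_i$ under $\gamma$ tend to $p_i$, and those under $\gamma^{-1}$ tend to $p_{i-1}$. The convergence is geometric when $g'\neq1$ at the limit. Now use (2). ∎

In particular, changing $a_i$ within its gap moves $X_n^i$ by a bounded amount. By subadditivity, we may define
$$\overline c_i=\lim_{T\to\infty}\frac1T\sup_n(X^i_{n+T}-X^i_n),\qquad \underline c_i=\lim_{T\to\infty}\frac1T\inf_n(X^i_{n+T}-X^i_n).$$

**Lemma 2.2.** If $i<j$, then $\overline c_i\le\overline c_j$ and $\underline c_i\le\underline c_j$.

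*Proof.* Fix $T$, and let $B=4+\sup_n(X^j_{n+T}-X^j_n)$. We claim that
$$H_{n+T}(x+B)\le H_n(x)\quad\text{for all }x<X_n^j .$$
For $n=0$ the right side is $1$. For $X_n^j-3\le x<X_n^j$, the left side is less than $a_j$ and the right side is at least $a_j$. For $x<X^j_n-3$ we have $x+1<X^j_{n-1}$, so the claim follows from the claim at time $n-1$.

For $x\ge X_n^j$ the left side is again less than $a_j$. Hence $H_{n+T}(\cdot+B)\le\max(H_n,a_j)$, and so $X^i_{n+T}\le X_n^i+B$. This proves the first inequality. The second is its mirror image. ∎

The functions $u_n$, $n\ge1$, are equicontinuous. A *limit* consists of an entire solution $U$ and markers $Y^i_n\in[-\infty,\infty]$ of the form
$$U_n=\lim_ku_{n+n_k}(\cdot+x_k),\qquad Y_n^i=\lim_k(X^i_{n+n_k}-x_k),\qquad n_k\to\infty,$$
with locally uniform convergence. Every sequence $(n_k,x_k)$ with $n_k\to\infty$ has a subsequence that defines a limit, and our estimates pass to limits.

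Gap $i$ is *present* in a limit if $Y^i_0$ is finite. If the present gaps are $i,\dots,j$, then (3) shows that
$$U^+:=p_j\le U\le p_{i-1}=:U^-,\qquad U_n(\pm\infty)=U^\pm .$$
Both $U^+$ and $U^-$ are platforms.

**Lemma 2.3 (strong maximum principle).** Let $w_n\ge0$, $n\in\mathbb Z$, be continuous and uniformly bounded. Suppose that $w_{n+1}\le C_0\,q*w_n$, and that $w_{n+1}(x)=0$ implies $(q*w_n)(x)=0$. If $w$ vanishes at one point, then $w\equiv0$.

*Proof.* Say $w_0(0)=0$. Then $w_{-k}=0$ on $-\Sigma_k$, where $\Sigma_k$ is the $k$-fold sumset of $\operatorname{supp}q$. Let $b_-<b_+$ be the extreme points of $\operatorname{supp}q$. By Steinhaus's theorem $\Sigma_2$ contains an interval, so some $\Sigma_l$ contains an interval of length $b_+-b_-$. Adding copies of $b_\pm$ gives $\Sigma_k\supset[kb_-+C,kb_+-C]$ for large $k$. Thus, for fixed $(n,x)$ and large $k$,
$$w_n(x)\le C_0^k\,\sup w\cdot\mathbb P\big(S_k\notin[kb_-+C',kb_+-C']\big).$$
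This probability decays faster than every exponential, by Chernoff's bound and the absence of atoms at $b_\pm$. ∎

So two ordered entire solutions that touch are equal. In particular, a wave does not attain its limits. A wave $\phi$ of speed $c$ is Lipschitz because $q$ is bounded, and is then $C^1$ by its equation. The function $\omega=-\phi'$ solves
$$\omega=\mathcal L\omega,\qquad \mathcal Lf(x):=g'\big((q*\phi)(x+c)\big)\,(q*f)(x+c).\tag{5}$$
Lemma 2.3, applied to $\omega(x-cn)$, gives $\omega>0$.

**Lemma 2.4.** Suppose that, for $n\le n_0$,
$$0\le w_n\le a\,q*w_{n-1},\qquad w_n(x)\le Ce^{-\mu(x-r_n)},$$
where $r_n/n\to s$ as $n\to-\infty$. If $\log a+K(\mu)<\mu s$, then $w_n=0$ for $n\le n_0$.

*Proof.* We have $w_n(x)\le Ca^ke^{kK(\mu)}e^{-\mu(x-r_{n-k})}\to0$ as $k\to\infty$. ∎

## 3. Unstable platforms

**Lemma 3.1.** Let $p=p_j$ be a platform that is unstable from above.

* (a) For each large $T$ there is $D$ such that $D_n^j\ge D$ implies $X^j_{n+T}\ge X_n^j+1$. In particular, $\overline c_j>0$.
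* (b) If $g'(p)>1$, then $p=0$.
* (c) If $g'(p)=1$, then $u_n(x)\le p+Ce^{-\mu(x-X_n^j)}$ for all small $\mu>0$.

*Proof.* (a) Let $V=p+(a_j-p)\mathbf 1_{x<0}$. Since $g(u)\ge u$ on gap $j$, we have $Q^nV\ge q^{*n}*V$. By the central limit theorem, $Q^nV(\sqrt n)\ge p+b$ for some small $b>0$ and all large $n$. Choose $k$ such that the iterate $g^{k}(p+b)$ exceeds $a_j$. Then $Q^{n+k}V(\sqrt n-k)>a_j$, so $Q^TV(1)>a_j$ for all large $T$.

If $D_n^j\ge D$, then $H_n(X_n^j+\cdot)\ge V-\varepsilon_{D-T-1}$ on $(-\infty,T+1]$. The first assertion follows by continuity of $Q^T$. If $j<J$, then $D^j_n$ is unbounded and has bounded increments, so it exceeds $D$ on arbitrarily long time intervals. If $j=J$, it is infinite. In both cases $\overline c_j>0$.

(b) If $0<p<1$, then $p$ is unstable from both sides. By (a) and its mirror image, $D^j_{n+T}\le D_n^j-2$ whenever $D_n^j\ge D$. So $D_n^j$ is bounded, a contradiction.

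(c) Take $T,D$ from (a), and put $s=1/T$. Let $w_n=(H_n-p)_+$ and $Z_n=\sup_xe^{\mu x}w_n(x)$. Since $K(\mu)=O(\mu^2)$, for small $\mu$ there is $\epsilon>0$ with $(1+\epsilon)e^{K(\mu)}\le e^{\mu s}$. By (3), $w_{n+1}\le(1+\epsilon)q*w_n$ to the right of $X^j_{n+1}+R$, if $R$ is large. Hence
$$Z_{n+1}\le\max\big(e^{\mu s}Z_n,\ Ce^{\mu X^j_{n+1}}\big).$$
Let $n_0\le n$ be the last time with $D^j_{n_0}<D$, or $n_0=0$ if there is none. Then $w_{n_0}$ vanishes to the right of $X^j_{n_0}+D$, so $Z_{n_0}\le Ce^{\mu X^j_{n_0}}$. By (a),
$$Z_n\le C\max_{n_0\le l\le n}e^{\mu(X_l^j+s(n-l))}\le C'e^{\mu X_n^j}.\qquad∎$$

Now suppose $m=g'(0)>1$. Linearising $Q^T$ at $0$ shows that, for each $T$ and all sufficiently small $\delta$,
$$Q^T(\delta\mathbf 1_{x\le0})(y)\ge\tfrac12\,\delta\, m^T\,\mathbb P(S_T\ge y).\tag{6}$$
By Cramér's theorem, for $s$ near $c_*$,
$$\lim_{T\to\infty}\tfrac1T\log\big(m^T\mathbb P(S_T\ge sT)\big)=-\lambda(s-c_*)+O((s-c_*)^2).\tag{7}$$
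So for every $s<c_*$ there is $T$ such that
$$Q^T(\delta\mathbf 1_{x\le0})\ge\delta\mathbf 1_{x\le sT}\quad\text{for all small }\delta.\tag{8}$$
In particular, $\underline c_J\ge c_*$.

We need two standard estimates. For a walk with bounded centred steps that have a density, let $\tau_\xi$ be the first time it exceeds $\xi\ge0$. Then there are $C,k_0$ such that
$$\mathbb P(\tau_\xi=k)\le C(1+\xi)k^{-3/2}\quad(k\ge1),\qquad \mathbb P(\tau_0=k)\ge C^{-1}k^{-3/2}\quad(k\ge k_0).\tag{9}$$
The first follows from the ballot estimate in [AS, Lemma A.1]. The second follows from the local limit theorem for ladder epochs [E, VW].

**Lemma 3.2.** If $m>1$, then $u_n(x)\le C_\mu e^{-\mu(x-X_n^J)}$ for every $\mu\in(0,\lambda)$.

*Proof.* It suffices to treat $H_n$ for large $n$. Write $X_n=X^J_n$ and $s=K'(\mu)\in(0,c_*)$. Since $\underline c_J>s$, we have $X_n-sk\ge X_{n-k}+\epsilon k-C$. By Lemma 2.1,
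$$H_{n-k}\le Ce^{-\epsilon' k}\quad\text{on }[X_n-sk-3,\infty).\tag{10}$$

Write $H_{l+1}=m\,\beta_l\cdot(q*H_l)$, where $|\log\beta_l|\le C\,q*H_l$. Iterate this identity backwards from $(n,x)$ along the path $(n-k,x-S_k)$. While the path stays in $[X_n-sk,\infty)$, (10) shows that the product of the factors $\beta_l$ lies between two positive constants.

Let $\tau_\xi=\min\{k:S_k-sk>\xi\}$ and $b_k=H_{n-k}(X_n-sk)$. Start first from $x=X_n$ and stop at $\tau_0\wedge n$. Then start from $x=X_n+\xi+1$ and stop at $\tau_\xi\wedge n$. Monotonicity of $H_{n-k}$ gives
$$1\ge H_n(X_n)\ge C^{-1}\sum_{k\le n}m^k\mathbb P(\tau_0=k)\,b_k,\qquad H_n(X_n+\xi+1)\le C\sum_{k\le n}m^k\mathbb P(\tau_\xi=k)\,b_k .$$
Paths with $\tau_\xi>n$ contribute nothing, since they end to the right of $X_n-sn>0$.

Under $\mathbb P_\mu$ the walk $S_k-sk$ is centred. Its overshoot is bounded, so
$$\mathbb P(\tau_\xi=k)\asymp e^{-\mu\xi}e^{k(K(\mu)-\mu s)}\,\mathbb P_\mu(\tau_\xi=k).$$
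For $\xi\ge k_0$ we have $\tau_\xi\ge k_0$, and (9) compares the two sums term by term. This gives $H_n(X_n+\xi+1)\le C(1+\xi)e^{-\mu\xi}$. As $\mu<\lambda$ was arbitrary, the lemma follows. ∎

Lemmas 3.1 and 3.2 have the following consequence.

**Corollary 3.3.** Let $p=p_j$ be a platform that is unstable from above. Let $s>0$, and assume $s>c_*$ if $g'(p)>1$. Then there is $\mu>0$ with
$$\log g'(p)+K(\mu)<\mu s\qquad\text{and}\qquad u_n(x)\le p+Ce^{-\mu(x-X_n^j)}.$$

## 4. Every marker has a uniform speed

A *front of speed $s$* is an entire solution $U$ with values in an interval $[U^+,U^-]$, $U^+<U^-$, for which there are sequences $\ell_n,r_n=sn+o(|n|)$ such that
$$U_n(\ell_n-x)\to U^-,\qquad U_n(r_n+x)\to U^+\qquad(x\to\infty),$$
uniformly in $n\in\mathbb Z$. Waves give fronts. So does a nonconstant limit all of whose present markers satisfy $Y^i_n/n\to s$ as $n\to\pm\infty$. We call this a *limit front*.

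**Lemma 4.1 (no overtaking).** Let $U,V$ be fronts with speeds $s_U,s_V$, such that $V^\pm\le U^\pm$ and $V^->U^+$. If $V^+=U^+$ is unstable from above, assume that $V$ is a limit front. If $V^-=U^-$ is unstable from below, assume that $U$ is a limit front. Then $s_V\le s_U$.

*Proof.* Suppose $s_U<s<s_V$, and let $w=(V-U)_+$. As $n\to-\infty$, for each fixed $R$ we have
$$V_n\to V^+\text{ uniformly on }[sn-R,\infty),\qquad U_n\to U^-\text{ uniformly on }(-\infty,sn+R].$$
Hence $w_n$ vanishes on $[sn-R,sn+R]$ for very negative $n$. We show that $w_n^+=w_n\mathbf 1_{x\ge sn}$ vanishes for very negative $n$.

This is clear if $V^+<U^+$. Otherwise let $p$ be their common value. For each $\delta>0$ and very negative $n$,
$$w^+_{n+1}\le\Big(\max_{[p,p+\delta]}g'\Big)\,q*w_n^+ .$$
If $p$ is stable from above, then $\sup w_n^+$ is nonincreasing in $n$ and tends to $0$ as $n\to-\infty$, so it is zero. If $p$ is unstable from above, then $s_V>0$ by Lemma 3.1(a). If moreover $g'(p)>1$, then $p=0$, and (8) applied below $U_0$ gives $c_*\le s_U<s_V$. So Corollary 3.3 and Lemma 2.4 give $w^+_n=0$.

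The mirror argument handles $x\le sn$. Thus $V_n\le U_n$ for very negative $n$, and hence for all $n$. Evaluating at $x=sn$ and letting $n\to+\infty$ gives $V^-\le U^+$, a contradiction. ∎

**Lemma 4.2.** For each $i$ and each $s\in\{\underline c_i,\overline c_i\}$, there is a limit front of speed $s$ in which gap $i$ is present.

*Proof.* The limits of $H$ with $Y_0^i=0$ form a compact metrisable space. Shifting time by one and recentring at $Y^i_1$ is a homeomorphism of this space.

Choose time intervals of diverging length on which the average speed of $X^i$ tends to $s$. Take the empirical measures, over these intervals, of the solution and its markers seen from $(n,X_n^i)$. A weak limit point is an invariant probability measure on our space, under which $Y_1^i$ has mean $s$.

By Birkhoff's theorem, $Y_n^i/n$ has almost surely the same limit as $n\to+\infty$ and as $n\to-\infty$. This limit lies in $[\underline c_i,\overline c_i]$, and its mean is the endpoint $s$. So it equals $s$ almost surely.

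On the invariant event that gap $l$ is present, $Y_n^l-Y_n^i$ is a finite stationary sequence with bounded increments. Divided by $n$, it converges almost surely by Birkhoff's theorem, and it tends to $0$ in probability. So almost every limit has the required property. ∎

**Proposition 4.3.** For every $i$, $\underline c_i=\overline c_i=:c_i$.

*Proof.* Let $i$ be the least index with $\underline c_i<\overline c_i$. Take a limit front $U$ of speed $\underline c_i$ with gap $i$ present. Let $j\ge i$ be its last present gap. Take a limit front $V$ of speed $\overline c_j$ with gap $j$ present. By Lemma 2.2, $\overline c_j\ge\overline c_i>\underline c_i$.

If $l<i$, then $\overline c_l=\underline c_l\le\underline c_i<\overline c_j$, so gap $l$ is not present in $V$. Therefore
$$V^-\le p_{i-1}\le U^-,\qquad V^+\le p_j=U^+<V^- .$$
Lemma 4.1 gives $\overline c_j\le\underline c_i$, a contradiction. ∎

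Gaps with different speeds cannot be present in the same limit. Hence every nonconstant limit is a limit front.

## 5. Every nonconstant limit is a wave

**Proposition 5.1.** If gap $i$ is present in a limit $U$, then $U_n=\phi(\cdot-c_in)$ for a wave $\phi$.

*Proof.* Fix $u_0$ and $c=c_i$. Let $\Omega$ be the set of nonconstant limits of speed $c$. For $\iota\in\{1,-1\}$, put
$$\bar s=\inf\{s:\ U_{n+\iota}(x+t)\le U_n(x)\text{ for all }t\ge s,\ U\in\Omega,\ n\in\mathbb Z,\ x\in\mathbb R\}.$$
By (2) and (4), $\bar s\le2A+1$. It suffices to prove $\bar s\le\iota c$ for both signs. Indeed, the two inequalities give $U_{n+1}(\cdot+c)=U_n$, and then the one for $\iota=1$ shows that $U_n$ is nonincreasing.

Suppose $\bar s>\iota c$, and fix $s_0\in(\iota c,\bar s)$. By continuity, $U_{n+\iota}(x+\bar s)\le U_n(x)$. Equality at one point would give equality everywhere, by Lemma 2.3. Then $U_0(x)=U_{k\iota}(x+k\bar s)\to U^+$ as $k\to\infty$, which is absurd. So the inequality is strict.

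The limits in which a given marker sits at the origin at time $0$ form a compact set. Hence for each $R$ there is $s_R\in[s_0,\bar s)$ such that, for all $s\in[s_R,\bar s]$ and $U\in\Omega$, the function
$$w_n=(V_n-U_n)_+,\qquad V_n:=U_{n+\iota}(\cdot+s),$$
vanishes within distance $R$ of every marker. We will show that $w\equiv0$ once $R$ is large, uniformly in $U$ and $s$. This contradicts the definition of $\bar s$.

Let $w^j_n$ be the restriction of $w_n$ to $(Y_n^j,Y_n^{j+1})$. For large $R$ it vanishes unless $p=p_j$ is a platform. By (3), for any $\delta>0$ and large $R$,
$$w^j_{n+1}\le a\,q*w^j_n,\qquad a=\max\{g'(u):|u-p|\le\delta,\ U^+\le u\le U^-\}.$$

*Case 1: $p$ is stable from each side on which the adjacent gap is present.* Then $a\le1$ for small $\delta$, so $w_n^j\le q^{*k}*w_{n-k}$. By (3), for each $\epsilon>0$ we have $w_{n-k}\le\epsilon$ outside at most $J$ intervals, whose length does not depend on $k$. The probability that $S_k$ lies in an interval of fixed length tends to $0$, uniformly in the interval. So $w^j=0$.

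In the remaining cases, after reflection, gap $j$ is present and $p$ is unstable from above. (Reflection exchanges the roles of $U$ and $V$ and replaces $(\iota,c)$ by $(-\iota,-c)$.) Then $c>0$ by Lemma 3.1(a).

*Case 2: $g'(p)=1$, or $g'(p)>1$ and $c>c_*$.* Take $\mu$ from Corollary 3.3, with speed $c$. If gap $j+1$ is present, then trivially $w^j_n\le e^{-\mu(x-Y_n^{j+1})}$. Otherwise $U\ge p$, and so $w_n^j\le V_n-p\le Ce^{-\mu(x-Y^j_n)}$. For small $\delta$, Lemma 2.4 gives $w^j=0$.

*Case 3: $p=0$, $m>1$ and $c=c_*$.* Write $w$ for $w^J$. We choose parameters in the following order.

1. Since $s_0>\iota c$, there is $\vartheta<1$ such that $e^{\iota\Lambda(\mu)-\mu s}\le\vartheta$ for all $s\in[s_0,\bar s]$ and all $\mu$ near $\lambda$.
2. Choose $\epsilon>0$ with $\theta:=(1+\epsilon)^{3/2}(\sqrt\vartheta+\sqrt\epsilon)<1$.
3. By the local central limit theorem, choose $T$ so that, under $\mathbb P_\lambda$, the laws of $S_T$ and $s+S_{T-\iota}$ are within $\epsilon/2$ in total variation for all $s\in[s_0,\bar s]$.
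4. Choose $\mu<\lambda$ so close to $\lambda$ that this distance is at most $\epsilon$ under $\mathbb P_\mu$, and that $\theta^2e^{T(\Lambda(\mu)-\mu c)}<1$.

Let $E_n(x)=e^{n\Lambda(\mu)-\mu x}$ and $h_n=V_n/E_n$. Consider a point with $w_n(x)>0$. It lies to the right of $Y^J_n+R$. If $R$ is large, then for $T+1$ steps backwards the recursion agrees with its linearisation at $0$ up to a total factor $1+\epsilon$. Changing measure to $\mathbb P_\mu$, we obtain
$$\begin{aligned}
(w_n/E_n)(x)&\le(1+\epsilon)\,\mathbb E_\mu(w_{n-T}/E_{n-T})(x-S_T),\\
\mathbb E_\mu h_{n-T}(x-S_T)&\le(1+\epsilon)\,h_n(x),\\
\mathbb E_\mu h_{n-T}(x-s-S_{T-\iota})&\le(1+\epsilon)\,\vartheta\,(U_n/E_n)(x)\le(1+\epsilon)\,\vartheta\, h_n(x).
\end{aligned}$$
The third line uses $V_{n-T}(\cdot-s)=U_{n-(T-\iota)}$, and then $U_n(x)<V_n(x)$.

Couple $S_T$ and $s+S_{T-\iota}$ so that they differ with probability at most $\epsilon$. Apply the Cauchy–Schwarz inequality with the third line on the event that they agree, and with the second line on its complement. This gives
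$$\mathbb E_\mu\sqrt{h_{n-T}(x-S_T)}\le(\sqrt\vartheta+\sqrt\epsilon)\sqrt{(1+\epsilon)h_n(x)} .$$
By the first line, $\Gamma_n=\sup_xw_n/\sqrt{V_nE_n}$ therefore satisfies $\Gamma_n\le\theta\,\Gamma_{n-T}$.

On the other hand, $w\le V$ and Lemma 3.2 give
$$\Gamma_n^2\le\sup_xh_n\le Ce^{\mu Y_n^J-n\Lambda(\mu)}=e^{|n|(\Lambda(\mu)-\mu c+o(1))}\qquad(n\to-\infty).$$
By the choice of $\mu$, $\Gamma_n\le\theta^k\Gamma_{n-kT}\to0$ as $k\to\infty$. So $w=0$. ∎

## 6. Identification of the terrace

Call a wave a *limit wave* if it arises in Proposition 5.1 for some $u_0$ satisfying (I). Its speed lies in $[-1,1]$. If the speed is nonnegative, then its left limit is stable from below, by the mirror image of Lemma 3.1(a). Call a limit wave *critical* if $\phi^+=0$, $m>1$ and its speed is $c_*$.

When $m>1$, let $Z$ have the law of $c_*-S_1$ under $\mathbb P_\lambda$. It is centred and $|Z|\le2$. Let $\sigma^2$ be its variance. The next lemma uses the classical Laplace transform method; compare [DK].

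**Lemma 6.1.** For a critical wave there are $(\alpha_1,\alpha_0)\ne(0,0)$ and $\epsilon>0$ such that, as $x\to\infty$,
$$e^{\lambda x}\phi(x)=\alpha_1x+\alpha_0+O(e^{-\epsilon x}),\qquad e^{\lambda x}\omega(x)=\lambda(\alpha_1x+\alpha_0)-\alpha_1+O(e^{-\epsilon x}).$$

*Proof.* Let $\Phi=e^{\lambda x}\phi$ and $\Psi=\Phi-\mathbb E\Phi(\cdot+Z)$. By the wave equation and Lemma 3.2,
$$|\Psi(x)|\le Ce^{\lambda x}\phi(x-1)^2\le Ce^{-\lambda|x|/2}.$$
Write $\hat f(z)=\int e^{-zx}f(x)\,dx$ and $M(z)=\mathbb Ee^{zZ}$. For $0<\operatorname{Re}z<\lambda/2$ we have $\hat\Phi(1-M)=\hat\Psi$. So the transform of $\Phi-\Psi$ is $\hat\Psi M/(1-M)$.

Since $Z$ has a density, $M(z)\to0$ as $|\operatorname{Im}z|\to\infty$, uniformly in vertical strips. Also $|M|<1$ on the imaginary axis away from $0$. So in a narrow strip $|\operatorname{Re}z|\le\epsilon$, the only zero of $1-M$ is a double zero at $0$. Both $\hat\Psi$ and $M$ are square integrable on vertical lines. We may therefore invert the transform on $\operatorname{Re}z=\epsilon$ and move the contour to $\operatorname{Re}z=-\epsilon$. The residue at $0$ gives the first expansion.

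By (5), $\omega(x)\le C\phi(x-1)$, and the same argument applies to $e^{\lambda x}\omega$. Integration identifies its coefficients.

Finally, apply (6) and (7) with $s=c_*+\eta$, taking first $\eta>0$ small and then $T$ large. This gives $\phi(x+\eta T)\ge e^{-(\lambda+\epsilon/2)\eta T}\phi(x)$ for large $x$. That is incompatible with $\alpha_1=\alpha_0=0$. ∎

We put $\nu=1$ if $\alpha_1\ne0$, and $\nu=0$ otherwise.

**Lemma 6.2.** Let $\phi,\psi$ be waves of the same speed $c\in[0,1]$, with $\phi^\pm\le\psi^\pm$ and $\phi^->\psi^+$, and let $\psi^-$ be stable from below. Suppose that either $\phi^+<\psi^+$, or both are limit waves with the same limits. Then $\phi$ is a translate of $\psi$.

*Proof.* Let $w^t=(\phi(\cdot+t)-\psi)_+$. Leave aside for now the case of two critical waves. For large $R$, the following two statements hold.

* If $a\le-R$ and $w^t=0$ on $[a,a+2]$, then $w^t=0$ on $(-\infty,a]$. Indeed, $w=w^t\mathbf 1_{x\le a}$ satisfies $w\le(q*w)(\cdot+c)$ and tends to $0$ at $\pm\infty$. Iterating gives $w=0$.
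* If $a+t\ge R$ and $w^t=0$ on $[a-2,a]$, then $w^t=0$ on $[a,\infty)$. This is trivial if $\phi^+<\psi^+$. If $\phi^+=\psi^+$ is stable from above, it follows as before. Otherwise it follows from Corollary 3.3 and Lemma 2.4.

Taking $a=-R$ shows that $w^t\equiv0$ for large $t$. Let $t_*$ be the least such $t$. It is finite because $\phi^->\psi^+$. If $\phi(\cdot+t_*)<\psi$ everywhere, then for $t$ slightly below $t_*$ the function $w^t$ vanishes on any prescribed compact interval. By the two statements, it then vanishes everywhere, which is impossible. So the two waves touch, and Lemma 2.3 applies.

Now let both waves be critical. If their exponents $\nu$ differ, name them so that $\phi/\psi\to0$ at $+\infty$. For $t$ bounded below, $w^t$ then vanishes on a fixed right half-line. This replaces the second statement, and the argument goes through.

If the exponents agree, translate so that $\phi/\psi\to1$. The same replacement is valid for $t\ge t_0$, for each $t_0>0$. So either the waves are translates, or $\phi\le\psi$. Exchanging their roles finishes the proof. ∎

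**Proof of Theorem 1.** We first show that no wave $\psi$ satisfies $\psi^+<p<\psi^-$ for a platform $p=p_j$. Suppose one does, and let $s$ be its speed.

Choose times along which $D_n^j\to\infty$ and every $D_n^i$ converges in $[0,\infty]$. Centring at each marker in turn, we obtain limit waves whose closed ranges tile $[0,1]$, with $p$ as an endpoint. Among them choose $\phi$ and $\tilde\phi$ such that
$$\tilde\phi^+\le\psi^+<\tilde\phi^-\le p\le\phi^+<\psi^-\le\phi^- .$$
Their speeds satisfy $c\le\tilde c$, by Lemma 2.2. Lemma 4.1 with $(U,V)=(\phi,\psi)$ gives $s\le c$. With $(U,V)=(\psi,\tilde\phi)$ it gives $\tilde c\le s$. So the three speeds agree, and by reflection we may assume that they are nonnegative. Lemma 6.2 then shows that $\psi$ is a translate of $\phi$, although $\psi^+<\phi^+$. This is a contradiction.

Let $\pi_0>\dots>\pi_L$ be the platforms. By what we have just proved, every limit wave joins two consecutive platforms. In particular, $D_n^j\to\infty$ at each interior platform $p_j$, since otherwise some limit would have both gaps $j$ and $j+1$ present. The markers between consecutive platforms stay within bounded distance of each other, by definition. Let $v_l$ be the common speed of those between $\pi_{l-1}$ and $\pi_l$. These speeds are ordered by Lemma 2.2. By Lemma 6.2 and its mirror image, the limit wave $\phi_l$ joining $\pi_{l-1}$ to $\pi_l$ is unique up to translation and does not depend on $u_0$.

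For $n\geq1$, choose $z_n^l$ with $u_n(z_n^l)=\phi_l(0)$. By (3), it lies within bounded distance of the corresponding markers. Every limit centred at these points equals $\phi_l(x-v_ln)$, because $\phi_l$ is strictly decreasing. Hence $u_n(z_n^l+\cdot)\to\phi_l$ locally uniformly, and $z^l_{n+1}-z_n^l\to v_l$. Uniform convergence follows from (3).

The characterisation of the $\pi_l$ follows from the first step. Finally, let $\psi$ be a wave with the same limits as $\phi_l$. If $v_l\ge0$, Lemma 4.1 with $(U,V)=(\psi,\phi_l)$ shows that the speed of $\psi$ is at least $v_l$. The case $v_l\le0$ is the mirror image. ∎

**Proof of Corollary 3.** Each $\phi_l$ is continuous and strictly decreasing. By Theorem 1, differences of quantiles of $M_n$ at levels in the same gap therefore converge. This gives the convergence of the conditional laws. Each of (a), (b), (c) is equivalent to $L=1$.

For the last assertion we use an energy identity of the kind in [BFRW]. Let $q$ be even and let $\phi$ be a wave of speed $c$. Then $q*\phi-\phi=k*\omega$, where $k(t)=\mathbb P(S_1>t)-\mathbf 1_{t<0}$ is odd and is nonnegative for $t>0$. Suppose that $p=\phi(x_0)$ is a fixed point, where $x_0=-\infty$ is allowed. Then
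$$F(\phi^+)-F(p)=\int_{\phi^+}^{p}(g^{-1}(u)-u)\,du=\int_{x_0}^\infty\big((q*\phi)(x+c)-\phi(x)\big)\,\omega(x)\,dx .$$
Since $k$ is odd, $\int(k*\omega)\,\omega=0$. Taking $x_0=-\infty$ therefore shows that $c$ has the sign of $F(\phi^-)-F(\phi^+)$. If $c=0$ and $x_0$ is finite, the right side equals
$$\iint_{y<x_0<x}k(x-y)\,\omega(x)\,\omega(y)\,dx\,dy>0.$$

Now let $F(1)=0$. If $L=1$, then $v_1=0$, and so $F(p)<0$ at every interior fixed point. Conversely, if these inequalities hold and $L>1$, then $v_1>0>v_L$. This contradicts the ordering of the speeds. ∎

## 7. Proof of Theorem 2

If $g'(\phi^+)>1$, then $\phi^+=0$ and $c\ge c_*>0$, by Section 3. Likewise, $g'(\phi^-)>1$ forces $c<0$. So after reflection $p:=\phi^-$ satisfies $g'(p)<1$, and the two cases of the theorem are exhaustive.

In this section $a$ denotes small positive constants, which may change from line to line. Choose $-2\le c'<c<c''\le2$ such that $[c',c'']$ contains no other speed of the terrace. By Lemma 2.1, for large $n$,
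$$u_n\le p+e^{-an}\ \text{ on }[c'n,\infty),\qquad u_n\ge p-e^{-an}\ \text{ on }(-\infty,c'n+3].\tag{11}$$
The analogous bounds hold at $c''n$ if $g'(\phi^+)<1$. Also, $\phi$ approaches its limits exponentially fast. To compare $u_n$ with a sub- or supersolution in the cone $c'n\le x\le c''n$, it suffices to compare them initially and within distance $3$ of the boundary.

Extend $g$ to a nondecreasing $C^{1,1}$ function on $\mathbb R$ that is affine outside $[0,1]$. With $\mathcal L$ as in (5),
$$Q(\phi+f)(x+c)=\phi(x)+\mathcal Lf(x)+O\Big(\sup_{[x-2,x+2]}f^2\Big).\tag{12}$$

### 7.1 Case 1

We use barriers of the type introduced in [FM, R]. If $g'(\phi^+)<1$, let $W=1$. Otherwise choose $\mu\in(0,\lambda)$ with $\Lambda(\mu)<\mu c$, let $W=\min(1,e^{-\mu x})$, and replace $c''$ by $\infty$. For small $\gamma>0$ we have $\mathcal LW\le(1-2\gamma)W$ outside a compact set.

For $n\ge N$, put $\epsilon_n=\epsilon(1-\gamma)^{n-N}$ and
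$$b_n^\pm(x)=(\phi\pm\epsilon_nW)\big(x-z_N-c(n-N)\mp B(\epsilon-\epsilon_n)\big).$$
Let $\xi$ be the argument of $\phi$ in $b_n^\pm(x-c)$. By (12),
$$\pm(b^\pm_{n+1}-Qb_n^\pm)(x)=|\phi(\xi\mp B\gamma\epsilon_n)-\phi(\xi)|+\epsilon_n\big((1-\gamma)W-\mathcal LW\big)(\xi)+O\big((1+B)\epsilon_n^2W(\xi)\big).$$
Since $\omega>0$, this is nonnegative for a large fixed $B$ and all small $\epsilon$.

For large $N$ we have $b_N^-\le u_N\le b_N^+$ in the cone. This follows from Theorem 1, together with Lemma 3.2 for an exponent in $(\mu,\lambda)$ when $W\neq1$. If $\gamma$ was chosen small enough, (11) and its analogue give the boundary inequalities. So $b_n^-\le u_n\le b_n^+$ in the cone for all $n\ge N$. Hence
$$\limsup_{n\to\infty}|(z_n-cn)-(z_N-cN)|\le B\epsilon .$$
As $\epsilon$ is arbitrarily small, $z_n-cn$ converges.

### 7.2 Case 2: a change of coordinate

Matching the wave with a heat equation on the diffusive scale is familiar from the PDE [NRR, Gi, AHR]. The coordinate $\rho$ constructed here does the matching for both values of $\nu$ at once.

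Let $\mathcal Af=\phi^{-1}\mathcal L(\phi f)-f$. By Lemma 6.1, as $x\to\infty$,
$$\mathcal Af(x)=\mathbb E\big[(1+\beta(x)Z)(f(x+Z)-f(x))\big]+O\Big(e^{-ax}\sup_{[x-2,x+2]}|f|\Big),\tag{13}$$
where $\beta(x)=\alpha_1/(\alpha_1x+\alpha_0)=\nu/x+O(x^{-2})$.

**Lemma 7.1.** There is a smooth function $\rho$ that equals a negative constant near $-\infty$, satisfies $\rho'=1+O(x^{-2})$ at $+\infty$, and obeys
$$\mathcal A\rho\ge a(1+x_+)^{-3}\quad\text{on }\mathbb R .$$

*Proof.* Let $\chi:\mathbb R\to[0,1]$ be continuous, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Since $g'(p)<1$, there is $R>0$ with $\chi-\mathcal L\chi\ge a$ on $(-\infty,-R]$.

By (5), $\mathcal Pf=\omega^{-1}\mathcal L(\omega f)$ is a Markov kernel. Let $\Delta$ be its jump from $x$. By Lemma 6.1 and the positivity of $\omega$, for $x\ge-R-1$ we have
$$\mathbb P(\Delta\ge c)\ge a,\qquad \mathbb E\Delta\ge-Ce^{-ax}.$$
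Put $t=x+R+2$. Let $\zeta=0$ for $t\le1$, and $\zeta'=(1-t^{-2})^B$ for $t\ge1$. Then $\zeta$ is convex, and $\zeta''\ge2Bt^{-3}\zeta'$ for $t\geq1$. Hence, for $t\ge1$,
$$(\mathcal P\zeta-\zeta)(x)\ge\zeta'(x)\big(\mathbb E\Delta+ac^2B(t+c)^{-3}\big).$$
For $t\le1$ we trivially have $\mathcal P\zeta\ge\zeta$. So for large $B$, $\mathcal P\zeta-\zeta$ is nonnegative everywhere, and is at least $a(1+x_+)^{-3}$ on $[-R,\infty)$.

Let $\rho_0=(\omega\zeta-\delta\chi)/(\lambda\phi)$. For small $\delta>0$,
$$\mathcal A\rho_0=\frac{\omega(\mathcal P\zeta-\zeta)+\delta(\chi-\mathcal L\chi)}{\lambda\phi}\ge a(1+x_+)^{-3}.$$
At $-\infty$, $\rho_0$ tends to a negative constant. At $+\infty$, $\rho_0=(1-\beta/\lambda)\zeta+O(e^{-ax})$. The main term has derivative $1+O(x^{-2})$, because $\beta'=-\beta^2$.

So there is a smooth $\rho$ with the required behaviour at both ends for which $|\rho-\rho_0|$ is at most an arbitrarily small multiple of $(1+x_+)^{-3}$. The operator $\mathcal A$ is bounded and has finite range, so the inequality persists. ∎

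### 7.3 Barriers

Let $d=2\nu+1$ and $\kappa=1/40$. Call $f$ *admissible* if it is smooth, even, nonnegative and compactly supported, with $f(0)>0$. Let $\Theta_f(t,r)$, $t\ge1$, be the radial solution of $\partial_t\Theta=\frac{\sigma^2}2\Delta\Theta$ in $\mathbb R^d$ with $\Theta_f(1,\cdot)=f$, extended evenly in $r$. Then
$$t^{d/2}\Theta_f(t,0)\to\mathcal M(f):=(2\pi\sigma^2)^{-d/2}\int_{\mathbb R^d}f(|y|)\,dy .$$

Write $\eta=r/\sqrt t$. Fix $B$, depending only on $d$ and $\sigma$, such that
$$\Big(\frac\eta2-\frac d2-\kappa-\frac{\sigma^2}2\Big)e^{-\eta}+B\kappa e^{-\eta^2/2\sigma^2}\ge\frac14(1+\eta)e^{-\eta}\qquad(\eta\ge0).\tag{14}$$
For $t\ge N$ define $\Theta=\Theta^\pm=\Theta_0\pm\Theta_1$, where
$$\Theta_0=N^{-d/2}\Theta_f\Big(\frac tN,\frac r{\sqrt N}\Big)\pm\epsilon B\big(1-(N/t)^\kappa\big)t^{-d/2}e^{-\eta^2/2\sigma^2},\qquad\Theta_1=\epsilon(N/t)^\kappa t^{-d/2}e^{-\eta}.$$
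For the lower sign we take $\epsilon$ small, depending on $f$. Then, with constants depending on $f$ and $\epsilon$ but not on $N$,
$$\Theta(t,0)\asymp t^{-d/2},\qquad|\partial_t^i\partial_r^j\Theta|\le Ct^{-d/2-i-j/2}(1+|\eta|)^ie^{-\eta}\quad(\eta\ge-1,\ i+j\le3).\tag{15}$$

Put
$$x_n=cn+\lambda^{-1}\log\Theta(n,0),\qquad G_n=\frac{\Theta(n,\cdot)}{\Theta(n,0)},\qquad b_n^\pm(x)=\phi(x-x_n)\,G_n(\rho(x-x_n)).$$
Let $y_n=cn-\frac d{2\lambda}\log n$. Since $\Theta_0$ is even in $r$,
$$\mp G_n'(0)\asymp n^{-1/2}(N/n)^\kappa,\qquad\text{and also}\qquad e^{\lambda(x_n-y_n)}\to\mathcal M(f)\pm B\epsilon .\tag{16}$$

**Lemma 7.2.** Let $N$ be large, depending on $f$ and $\epsilon$, and let $y\ge0$.

* If $u_n\le b_n^+(\cdot-y)$ on $[c'n,\infty)$ holds for $n=N$, then it holds for all $n\ge N$.
* If $u_n\ge b_n^-(\cdot+y)$ on $\mathbb R$ holds for $n=N$, then it holds for all $n\ge N$.

*Proof.* Let $\xi=x-c-x_n$ and $\delta_n=x_{n+1}-x_n-c=O(1/n)$. Then
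$$b_{n+1}(x)=\phi(\xi-\delta_n)\,G_{n+1}(\rho(\xi-\delta_n)).$$
We claim that $\pm(b_{n+1}^\pm-Qb_n^\pm)(x)\ge0$ for $\xi\le3n$.

*The zone $\xi\le n^{1/20}$.* By Taylor's formula, (12) and (15),
$$\frac{b_{n+1}(x)}{\phi(\xi)}=1+G_n'(0)\rho(\xi)+O(n^{-9/10}),\qquad\frac{Qb_n(x)}{\phi(\xi)}=1+G_n'(0)(\rho+\mathcal A\rho)(\xi)+O(n^{-9/10}).$$
By Lemma 7.1 and (16), $\mp G_n'(0)\mathcal A\rho(\xi)\ge an^{-1/2-1/40-3/20}$. This dominates the errors.

*The zone $n^{1/20}\le\xi\le3n$.* Evaluate $\Theta$ and its derivatives at $(n,r)$, where $r=\rho(\xi)=\xi+O(1)$. Let
$$\mathcal E=n^{-d/2-1-1/20}(1+\eta)e^{-\eta}.$$
By Lemma 6.1, $\phi(\xi-\delta_n)/\phi(\xi)=e^{\lambda\delta_n}(1+O(n^{-1-1/20}))$. By definition, $e^{\lambda\delta_n}=\Theta(n+1,0)/\Theta(n,0)$. Using (15) and $\eta\le C\sqrt n$, we get
$$\Theta(n,0)\frac{b_{n+1}(x)}{\phi(\xi)}=\Theta+\partial_t\Theta+O(\mathcal E).$$
The nonlinear terms in $Qb_n$ are $O(\phi(\xi)^2)$. So (13), (15) and Taylor's formula give
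$$\Theta(n,0)\frac{Qb_n(x)}{\phi(\xi)}=\Theta+\mathcal A\rho(\xi)\,\partial_r\Theta+\frac{\sigma^2}2\partial_r^2\Theta+O(\mathcal E).$$

By (13), $\mathcal A\rho(\xi)=\nu\sigma^2/r+O(r^{-2})$. Since $\Theta_0$ is even, $|\partial_r\Theta_0|\le Cn^{-d/2-1}re^{-\eta}$. As $d-1=2\nu$, it follows that
$$\mathcal A\rho\,\partial_r\Theta_0+\tfrac{\sigma^2}2\partial_r^2\Theta_0=\tfrac{\sigma^2}2\Delta\Theta_0+O(\mathcal E).$$
Moreover, $\mathcal A\rho\,\partial_r\Theta_1\le0$. Therefore, by (14),
$$\begin{aligned}
\pm\frac{\Theta(n,0)}{\phi(\xi)}(b_{n+1}-Qb_n)(x)&\ge\pm\big(\partial_t-\tfrac{\sigma^2}2\Delta\big)\Theta_0+\big(\partial_t-\tfrac{\sigma^2}2\partial_r^2\big)\Theta_1-C\mathcal E\\
&\ge\tfrac\epsilon4\,n^{-d/2-1-\kappa}(1+\eta)e^{-\eta}-C\mathcal E>0 .
\end{aligned}$$
This proves the claim.

For $\xi>3n$ we have $b_{n+1}^-(x)\le0\le b^+_{n+1}(x)$, and $u_{n+1}$ vanishes on $[x,\infty)$. So the required comparisons are automatic there. Finally, $\rho$ is a negative constant near $-\infty$, so (16) gives $b_n^+\ge p+an^{-1/2-\kappa}$ on $(-\infty,c'n+3]$. Together with (11), this is the boundary inequality for the upper barrier. Induction on $n$ completes the proof. ∎

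### 7.4 Convergence of the phase

*Step 1: bounded error.* Fix one admissible function, one small $\epsilon$ and a large starting time $N_0$. Call the resulting barriers $\tilde b^\pm_n$.

The function $\tilde b^+_{N_0}$ is positive, and its limit at $-\infty$ exceeds $p+e^{-aN_0}$. The function $\tilde b^-_{N_0}$ is negative near $+\infty$, and is everywhere below $p-e^{-aN_0}$. Also, $u_{N_0}$ vanishes near $+\infty$. By (11) and Lemma 7.2, there is $y$ such that, for all $n\ge N_0$,
$$u_n\ge\tilde b_n^-(\cdot+y)\ \text{ on }\mathbb R,\qquad u_n\le\tilde b_n^+(\cdot-y)\ \text{ on }[c'n,\infty).\tag{17}$$

For $\eta\ge0$, define $f_n(\eta)=u_n(y_n+\eta\sqrt n)/\phi(\eta\sqrt n)$. By (17), for large $n$,
$$f_n(\eta)\le C\big(e^{-a\eta^2}+n^{-\kappa}e^{-\eta}\big),\qquad f_n\ge a\ \text{ on }[0,a].\tag{18}$$

*Step 2: compactness on the diffusive scale.* Fix $0<\eta_0<\eta_1$, and let $h_n(x)=N^{(d-\nu)/2}e^{\lambda x}u_n(cn+x)$. Consider the region
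$$N/2\le n\le N,\qquad \tfrac12\eta_0\sqrt N\le x\le2\eta_1\sqrt N.$$
By (17), $h$ is bounded on this region and within distance $2$ of it, uniformly in $N$. In the region,
$$h_{n+1}(x)=\big(1+O(e^{-a\sqrt N})\big)\,\mathbb Eh_n(x+Z).$$
Also, uniformly for $\eta\in[\eta_0,\eta_1]$,
$$\alpha\eta^\nu f_N(\eta)=h_N\big(\eta\sqrt N-\tfrac d{2\lambda}\log N\big)+o(1).$$

Take two such values of $\eta$ at distance at most $\delta$. From the two corresponding points, run walks with steps $Z$ for $\lfloor\delta N\rfloor$ steps. By Kolmogorov's inequality, each leaves the region with probability $O(\delta)$. By the local central limit theorem, the laws of their endpoints differ by $O(\sqrt\delta)+o(1)$ in total variation. By optional stopping, the two values of $f_N$ differ by $O(\sqrt\delta)+o(1)$.

Hence, along a subsequence, $f_N$ converges locally uniformly on $(0,\infty)$ to a continuous function $f_*$. By (18), $0<\mathcal M(f_*)<\infty$.

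*Step 3: restarting the barriers.* Let $\delta>0$. By (18) and Step 2, we can choose an admissible $f^-$, then a sufficiently small $\epsilon\le\delta$, and then an admissible $f^+$, such that $|\mathcal M(f^\pm)-\mathcal M(f_*)|\le\delta$ and
$$f^-(\eta)-\tfrac\epsilon2e^{-\eta}\le f_N(\eta)\le f^+(\eta)+\tfrac\epsilon2e^{-\eta}\qquad(\eta\ge0)\tag{19}$$
for all large $N$ in the subsequence. Values in a very small neighbourhood of $0$ hardly affect $\mathcal M$. So we may also require that $f^+(0)$ be as large, and $f^-(0)$ as small, as we please.

Let $b^\pm$ be the barriers built from $(f^\pm,\epsilon,N)$. We check the hypotheses of Lemma 7.2, with zero shift, at the points $x=y_N+\xi$.

Suppose first that $\xi\ge R$, and let $\eta=\xi/\sqrt N$. For $R$ and $N$ large, Lemma 6.1 shows that $b_N^\pm(x)/\phi(\xi)$ differs from $f^\pm(\eta)\pm\epsilon e^{-\eta}$ by at most $\frac\epsilon2e^{-\eta}$. So (19) gives the required inequalities.

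For $\xi\le R$ we compare with (17). The new barriers are centred at $y_N+\lambda^{-1}\log(f^\pm(0)\pm\epsilon)$. By the choice of $f^\pm(0)$, the upper centre lies at least $1$ to the right of the upper centre in (17), and the lower centre at least $1$ to the left of the lower one. On a fixed left half-line in $\xi$, the function $\rho$ is constant in all four barriers. There, by (16), the factors $G_N$ differ from $1$ in the favourable direction, by order $N^{-1/2}$ for the new barriers and only by order $N^{-1/2-\kappa}$ for the old ones. On the remaining compact interval all these factors tend to $1$, and $\phi$ is strictly decreasing. So for large $N$ the new barriers enclose the old ones on $\xi\le R$.

Lemma 7.2, (16) and Theorem 1 now give
$$\mathcal M(f^-)-B\epsilon\le\liminf_ne^{\lambda(z_n-y_n)}\le\limsup_ne^{\lambda(z_n-y_n)}\le\mathcal M(f^+)+B\epsilon .$$
Letting $\delta\to0$, we conclude that $z_n-y_n\to\lambda^{-1}\log\mathcal M(f_*)$. This proves Theorem 2. ∎
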